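\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\sgn{\operatorname{sgn}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\cB{\mathcal B}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\la{\lambda}
\def\ep{\epsilon}

\begin{document}

\title{Closed forms for binomial multiple sums with absolute values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r$, we prove that the $r$-fold sums
$$
\sum_{i_1,\dots,i_r}\Big|i_1^{s_1}\cdots i_r^{s_r}
\prod_{a<b}(i_a^k-i_b^k)^\beta\Big|\prod_{a=1}^r\binom{2n}{n+i_a}
$$
are linear combinations of $\fl{(r+2)^2/4}$ explicit functions, with
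coefficients that are rational in $n$ and have controlled denominators and
degrees. The case $r=2$ is the four-function theorem of Krattenthaler and
Schneider. More generally, consider a product of absolute values of distinct
positive roots of type $B_r$. We show that it gives a closed form after
multiplication by every polynomial if and only if the long roots in the
product, with their negatives, form a root system. The congruences behind the
``only if'' part also yield a proof of Franel's conjecture on the minimal order
of recurrences for sums of powers of binomial coefficients.
\end{abstract}

\maketitle

\section{Introduction}

In connection with Hadamard's maximal determinant problem, Brent and Osborn
\cite{BO} found that
\begin{equation}\label{eq:BO}
\sum_{i,j}|i^2-j^2|\binom{2n}{n+i}\binom{2n}{n+j}=2n^2\binom{2n}n^2.
\end{equation}
Many similar evaluations were proved or conjectured in \cite{BOOP}.
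Krattenthaler and Schneider \cite{KS} explained them by showing that every sum
\begin{equation}\label{eq:KS}
\sum_{i,j}|i^sj^t(i^k-j^k)^\beta|\binom{2n}{n+i}\binom{2n}{n+j}
\end{equation}
is a linear combination of $\binom{4n}{2n}$, $\binom{2n}n^2$,
$4^n\binom{2n}n$ and $16^n$ over $\Q(n)$. (They work out $\beta=1$ in detail
and point out that their method covers any $\beta$.) The $r$-fold analogue of
\eqref{eq:KS} is
\begin{equation}\label{eq:rfold}
\sum_{i_1,\dots,i_r}\Big|i_1^{s_1}\cdots i_r^{s_r}
\prod_{1\le a<b\le r}(i_a^k-i_b^k)^\beta\Big|\prod_{a=1}^r\binom{2n}{n+i_a}.
\end{equation}
For $s_1=\dots=s_r=s$ this is the discrete Macdonald--Mehta integral of Brent,
Krattenthaler and Warnaar \cite{BKW}. They obtained product formulae for ten
triples $(k,\beta,s)$, all with $k,\beta\le2$ and $s\le3$. The algorithm of
Bostan, Lairez and Salvy \cite{BLS} finds a recurrence for any one instance of
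\eqref{eq:rfold}, but does not predict the form of the answer.

In this paper we treat \eqref{eq:rfold} for all values of the parameters, and
we determine how far the phenomenon extends. Let $\cB_r$ be the set of linear
forms $x_a$ and $x_a\pm x_b$ ($a\ne b$) in $x_1,\dots,x_r$, taken up to sign.
These are the roots of type $B_r$, and we call the forms $x_a\pm x_b$
\emph{long}. For $\Omega\subseteq\cB_r$ and a polynomial $P$, put
\begin{equation}\label{eq:S}
S_\Omega(P;n)=\sum_{i\in\Z^r}P(i)\prod_{\ell\in\Omega}|\ell(i)|\,
\prod_{a=1}^r\binom{2n}{n+i_a}.
\end{equation}
Every sum \eqref{eq:rfold} is of this form. Our main result
(Theorems~\ref{thm:A} and \ref{thm:B} in Section~\ref{sec:main}) is the
following dichotomy.

\begin{itemize}
\item If the long forms in $\Omega$, with their negatives, form a root system,
as they do for \eqref{eq:rfold}, then every $S_\Omega(P;n)$ is a linear
combination over $\Q(n)$ of the $\fl{(r+2)^2/4}$ functions
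\begin{equation}\label{eq:basis}
\binom{4n}{2n}^u\binom{2n}n^v4^{(r-2u-v)n},\qquad u,v\ge0,\quad 2u+v\le r.
\end{equation}
\item Otherwise, for some monomial $P$, the sum $S_\Omega(P;n)$ is not a finite
sum of hypergeometric terms of any kind.
\end{itemize}

We also bound the denominators and degrees of the coefficients. For $r=2$ and
$\beta=1$ the denominators are those of \cite{KS}, while the degree bounds are
roughly halved. Moreover, the discrete Macdonald--Mehta integral turns out to be
a \emph{single} hypergeometric term whenever $k,\beta,s$ are not all odd
(Corollary~\ref{cor:MM}).

The first half of the dichotomy rests on the four lemmas in
Section~\ref{sec:fund}. A Pfaffian identity of de Bruijn \cite{dB} reduces the
problem to single and double sums, and the double sums are handled by
telescoping alone. The second half is arithmetic. In Section~\ref{sec:aux} we
use Lucas-type congruences to exclude closed forms for certain products of sums
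of powers of binomial coefficients. In Section~\ref{sec:conv} we extract such a
product from \eqref{eq:S} by taking differences across the hyperplanes
$\ell=0$.

Section~\ref{sec:Franel} applies the same congruences to a conjecture of Franel
\cite{Fr}. We prove that every linear recurrence with polynomial coefficients
for $\sum_k\binom Nk^\la$ has order at least $\fl{(\la+1)/2}$. Straub and
Zudilin \cite{SZ} had shown this for recurrences obtained by creative
telescoping. To our knowledge the general statement was open.

\section{The fundamental lemmas}\label{sec:fund}

Sums without a stated range are over all integers, and $0^0=1$, $\sgn0=0$. We
write $(\alpha)_m=\alpha(\alpha+1)\cdots(\alpha+m-1)$. The degree of a rational
function is the degree of its numerator minus that of its denominator. We
abbreviate
$$
w_n(x)=\binom{2n}{n+x},\qquad X=4^n,\qquad B=\binom{2n}n,\qquad
C=\binom{4n}{2n},
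$$
and for integers $s,t\ge0$ and $\la\ge1$ we put
$$
U^{(\la)}_s=\sum_x|x|^sw_n(x)^\la,\qquad U_s=U_s^{(1)},\qquad
D_{s,t}=\sum_{i,j}\sgn(|j|-|i|)\,|i|^s|j|^tw_n(i)w_n(j).
$$
The first three lemmas hold for all $n\ge0$. In each of them, $R$ stands for an
element of $\Q(n)$ and $f$ runs over positive odd integers. Lemma~\ref{lem:1} is
due to Tuenter \cite{Tu}, Lemma~\ref{lem:2} is essentially in \cite{KS}, and
Lemma~\ref{lem:4} is the identity behind de Bruijn's formula \cite{dB}. We
include the short proofs.

\begin{lemma}\label{lem:1}
If $s$ is even, then $U_s=RX$ with a polynomial $R$ of degree at most $s/2$. If
$s$ is odd, then $U_s=RB$ with a polynomial $R$ of degree at most $(s+1)/2$.
\end{lemma}

\begin{lemma}\label{lem:2}
If $s$ is even, then $U^{(2)}_s=RC$, and the denominator of $R$ divides
$\prod_{f\le s-1}(4n-f)$. If $s$ is odd, then $U_s^{(2)}=RB^2$, and the
denominator of $R$ divides $\prod_{2f\le s-1}(2n-f)$.
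\end{lemma}

\begin{lemma}\label{lem:3}
\textup{(1)} If $s\equiv t\pmod2$, then $D_{s,t}=RB^2$, where
$\deg R\le(s+t+2)/2$ and the denominator of $R$ divides
$\prod_{2f+2\le s+t}(2n-f)$.

\textup{(2)} If $s$ is odd and $t$ is even, then $D_{s,t}=-D_{t,s}=U_sU_t+RC$,
where $\deg R\le(s+t+1)/2$ and the denominator of $R$ divides
$\prod_{f+2\le s+t}(4n-f)$.
\end{lemma}

\begin{lemma}\label{lem:4}
For real numbers $y_1,\dots,y_m$ we have
$$
\prod_{a<b}\sgn(y_b-y_a)=\sum_\pi\pm\prod_{(a,b)\in\pi}\sgn(y_b-y_a),
$$
where $\pi$ runs over all sets of $\fl{m/2}$ disjoint pairs $a<b$, and the signs
depend only on $\pi$.
\end{lemma}

Two tools will be used throughout. For a polynomial $G$, let
$$
(L_\la G)(x)=(n+x)^\la G(x-\tfrac12)-(n-x)^\la G(x+\tfrac12),\qquad L=L_1.
$$
Since $(n+x)w_n(x)=(n-x+1)w_n(x-1)$, telescoping gives, for every integer $j$,
\begin{equation}\label{eq:tele}
\sum_{x>j}(L_\la G)(x)\,w_n(x)^\la=(n-j)^\la G(j+\tfrac12)\,w_n(j)^\la .
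\end{equation}
In particular, the sum over all $x$ vanishes. Secondly, for $n\ge1$ and
$|x|\le n$,
\begin{equation}\label{eq:gauss}
w_n(x)=B\prod_{t=1}^{|x|}\Big(1-\frac{2t-1}{n+t}\Big)\le Be^{-x^2/(2n)}.
\end{equation}
We also recall that $B\asymp4^nn^{-1/2}$ and $C\asymp16^nn^{-1/2}$.

\begin{proof}[Proof of Lemma~\ref{lem:1}]
The operator $L$ interchanges even and odd polynomials, and $Lx^j$ has leading
term $2x^{j+1}$. Hence
\begin{equation}\label{eq:red}
x^s=c_s+LG_s,
\end{equation}
where $c_s\in\Q[n]$ vanishes for odd $s$, and $G_s\in\Q[n][x]$ has the parity of
$s-1$ and degree at most $s-1$ in $x$. (For $s=0$ take $G_0=0$.) By
\eqref{eq:tele}, $U_s=c_sX$ for even $s$, and $U_s=2nG_s(\frac12)B$ for odd $s$.
The degree bounds follow because \eqref{eq:gauss} gives $U_s=O(n^{s/2}4^n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:2}]
For $m+n>0$ we have
\begin{equation}\label{eq:mn}
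\sum_xw_m(x)w_n(x)=\binom{2m+2n}{m+n},\qquad
\sum_x|x|\,w_m(x)w_n(x)=\frac{mn}{m+n}\binom{2m}m\binom{2n}n.
\end{equation}
The first identity is the Chu--Vandermonde summation. The second follows by
telescoping from $2(m+n)x=(m+x)(n+x)-(m-x)(n-x)$.

Following \cite{KS}, we expand $x^{2\fl{s/2}}$ as a $\Z[n]$-linear combination of
$$
\phi_a(x)=\prod_{t=0}^{a-1}\big((n-t)^2-x^2\big),\qquad0\le a\le\fl{s/2}.
$$
For $n\ge a$ we have $\phi_aw_n=(2n-2a+1)_{2a}\,w_{n-a}$, so that \eqref{eq:mn}
yields
\begin{align*}
\sum_x\phi_a(x)w_n(x)^2
&=\frac{(2n-2a+1)_{2a}\,(2n-a+1)_a}{2^a(4n-1)(4n-3)\cdots(4n-2a+1)}\,C,\\
\sum_x|x|\,\phi_a(x)w_n(x)^2&=\frac{n(n-a)\,(n-a+1)_a^2}{2n-a}\,B^2.
\end{align*}
If $a$ is even, then $2n-a$ cancels against a factor of the numerator. After this
cancellation, both formulae are also true for $n=a=0$, and for $0\le n<a$, where
both sides vanish. The lemma follows.
\end{proof}

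\begin{proof}[Proof of Lemma~\ref{lem:3}]
For polynomials $g,h$, let $U[g]$ and $D[g,h]$ be the sums obtained from $U_s$
and $D_{s,t}$ on replacing $|\cdot|^s$ by $g(|\cdot|)$ and $|\cdot|^t$ by
$h(|\cdot|)$. Clearly $D[g,h]=-D[h,g]$. Put
$$
(L^*G)(x)=(n+x)G(x-\tfrac12)+(n-x)G(x+\tfrac12).
$$
This polynomial has the same parity as $G$, and its degree is at most that of
$G$.

Let $g=LG$. For $j\ge1$, the sum $\sum_i\sgn(j-|i|)g(|i|)w_n(i)$ equals
$$
U[g]-4\sum_{i>j}g(i)w_n(i)-2g(j)w_n(j)=U[g]-2(L^*G)(j)\,w_n(j),
$$
by \eqref{eq:tele}. For $j=0$ the same holds after $g(0)B$ is added. Therefore
\begin{equation}\label{eq:key}
D[g,h]=U[g]\,U[h]+g(0)h(0)B^2-2\sum_j(L^*G)(|j|)\,h(|j|)\,w_n(j)^2.
\end{equation}

If $s$ is odd, take $G=G_s$, $g=x^s$ and $h=x^t$. Then $g(0)=0$, and the last sum
in \eqref{eq:key} is a $\Q[n]$-linear combination of sums $U^{(2)}_e$ with
$e\le s+t-1$ and $e\equiv t\pmod2$. Lemmas~\ref{lem:1} and \ref{lem:2} now give
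the asserted forms and denominators.

If $s$ and $t$ are even, then \eqref{eq:red} and $D[1,1]=0$ give
$$
D_{s,t}=D[LG_s,x^t]-c_sD[LG_t,1].
$$
The polynomials $LG_s$ and $LG_t$ are even, so $U[LG_s]=U[LG_t]=0$ by
\eqref{eq:tele}. Thus \eqref{eq:key} expresses $D_{s,t}$, over $\Q[n]$, through
$B^2$ and sums $U_e^{(2)}$ with odd $e\le s+t-1$. We apply Lemma~\ref{lem:2}
again.

In all cases the degree bounds follow from
$|D_{s,t}|\le U_sU_t=O(n^{(s+t)/2}16^n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:4}]
For even $m$, we claim that the left-hand side is the Pfaffian of
$(\sgn(y_b-y_a))_{a,b}$. Both expressions are alternating in the $y$'s. For
$y_1<\dots<y_m$ both equal $1$, as expansion along the first row and induction
show. For odd $m$, adjoin a number $y_{m+1}$ that exceeds all the others.
\end{proof}

\section{Main results}\label{sec:main}

We call $\Omega\subseteq\cB_r$ \emph{transitive} if, for distinct $a,b,c$ and
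$\ep,\ep'\in\{1,-1\}$,
$$
x_a-\ep x_b\in\Omega\quad\text{and}\quad x_b-\ep'x_c\in\Omega
\qquad\text{imply}\qquad x_a-\ep\ep'x_c\in\Omega.
$$
This says that the long forms in $\Omega$, with their negatives, are closed under
the reflections they define. In other words, they form a (possibly empty) root
system. No condition is imposed on the forms $x_a$.

The polynomial $(x^k-y^k)/(x-y)$ is non-negative for odd $k$, and
$(x^k-y^k)/(x^2-y^2)$ is non-negative for even $k$. Hence \eqref{eq:rfold} is a
sum $S_\Omega(P;n)$ with transitive $\Omega$. For odd $\beta$, the long forms in
$\Omega$ are all $x_a-x_b$ if $k$ is odd, and all $x_a\pm x_b$ if $k$ is even.
For even $\beta$ there are none.

\begin{theorem}\label{thm:A}
Let $\Omega\subseteq\cB_r$ be transitive, let $P\in\Q[x_1,\dots,x_r]$, and put
$d=\deg P+\#\Omega$. Then, for all non-negative integers $n$,
\begin{equation}\label{eq:A}
S_\Omega(P;n)=\sum_{\substack{u,v\ge0\\2u+v\le r}}R_{u,v}(n)
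\binom{4n}{2n}^u\binom{2n}n^v4^{(r-2u-v)n},
\end{equation}
where $R_{u,v}\in\Q(n)$ has degree at most $(d+u+v)/2$, and its denominator
divides
\begin{equation}\label{eq:den}
\prod_{f=1,3,5,\dots}(4n-f)^{\min(u,\,\fl{d/(f+2)})}\,
(2n-f)^{\min(\fl{v/2},\,\fl{d/(2f+2)})}.
\end{equation}
In particular, this holds for \eqref{eq:rfold}, with
$d=s_1+\dots+s_r+k\beta\binom r2$.
\end{theorem}

A \emph{hypergeometric term} is a sequence $h(n)$, non-zero for large $n$, such
that $h(n+1)/h(n)$ is a rational function over $\C$. As in \cite{PWZ}, a sequence
has a \emph{closed form} if, for large $n$, it equals a finite sum of
hypergeometric terms.

\begin{theorem}\label{thm:B}
Let $\Omega\subseteq\cB_r$ be non-transitive, and let $H\in\Q[x_1,\dots,x_r]$ be
non-zero. Then there is a monomial $Q$ such that $S_\Omega(HQ;n)$ has no closed
form.
\end{theorem}

For the discrete Macdonald--Mehta integrals, most terms in \eqref{eq:A} drop out.

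\begin{corollary}\label{cor:MM}
Let $k\ge1$ and $s_1=\dots=s_r=s$. Write $r=2h+\delta$ with $\delta\in\{0,1\}$,
and put $Y=X$ for even $s$ and $Y=B$ for odd $s$. Then \eqref{eq:rfold} is a
rational function of $n$ times
\begin{enumerate}
\item $Y^r$, if $\beta$ is even;
\item $B^{2h}Y^\delta$, if $\beta$ is odd and $k$ is even;
\item $C^hY^\delta$, if $\beta$ and $k$ are odd and $s$ is even.
\end{enumerate}
If $\beta,k,s$ are all odd, then \eqref{eq:rfold} is a linear combination over
$\Q(n)$ of the functions $C^u(XB)^{h-u}B^\delta$, $0\le u\le h$.
\end{corollary}

Theorem~\ref{thm:B} is proved in Section~\ref{sec:conv}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\textsc{Step 1.} Join $a$ and $b$ by an edge if $\Omega$ contains $x_a-x_b$ or
$x_a+x_b$. By transitivity, each connected component of this graph is complete.

Suppose that some edge $ab$ carries both forms. By transitivity, so does every
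edge that shares a vertex with it, and hence every edge of its component. We say
that such a component has type~$D$. In any other component, each edge carries
exactly one form $x_a-\ep_{ab}x_b$, and $\ep_{ab}\ep_{bc}=\ep_{ac}$. Since $w_n$
is even, we may change the signs of some summation indices so that all
$\ep_{ab}=1$. We say that such a component has type~$A$.

Put $y_a=x_a$ in components of type $A$, and $y_a=|x_a|$ in components of type
$D$. Then
$$
P(x)\prod_{\ell\in\Omega}|\ell(x)|=\widetilde P(x)\prod_{x_a\in\Omega}|x_a|
\prod_{I}\ \prod_{\substack{a,b\in I\\a<b}}\sgn(y_b-y_a),
$$
where $I$ runs over the components, and $\widetilde P$ is a polynomial of degree
$d-\#\{a:x_a\in\Omega\}$.

\smallskip
\textsc{Step 2.} We expand $\widetilde P$ into monomials and apply
Lemma~\ref{lem:4} to each component. The sum $S_\Omega(P;n)$ becomes a
$\Q$-linear combination of products of sums of the three forms
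$$
\sum_ig(i)w_n(i),\qquad
\sum_{i,j}\sgn(|j|-|i|)\,g(i)h(j)\,w_n(i)w_n(j),
$$
$$
\sum_{i,j}\sgn(j-i)\,g(i)h(j)\,w_n(i)w_n(j).
$$
Each of $g$ and $h$ is either an even function $|x|^s$ with $s\ge0$, or an odd
function $\sgn(x)|x|^s$ with $s\ge1$. In every product the exponents $s$ add up
to at most $d$.

A sum of the first form is $0$ or some $U_s$. A sum of the second form is $0$ or
some $D_{s,t}$. A sum of the third form vanishes if $g$ and $h$ have the same
parity, as $(i,j)\to(-i,-j)$ shows. Otherwise we may assume, up to sign, that $g$
is even and $h$ is odd. For $j\ne0$ we have
$$
\big(\sgn(j-i)+\sgn(j+i)\big)\sgn j=1+\sgn(|j|-|i|).
$$
Averaging over $i\to-i$ therefore gives, for $t\ge1$,
\begin{equation}\label{eq:typeA}
\sum_{i,j}\sgn(j-i)\,|i|^s\sgn(j)|j|^t\,w_n(i)w_n(j)=\tfrac12(U_sU_t+D_{s,t}).
\end{equation}

\smallskip
\textsc{Step 3.} We insert Lemmas~\ref{lem:1} and \ref{lem:3} and multiply out.
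This gives the form \eqref{eq:A}. The degree bound holds for each factor, and it
is additive.

Consider a term that contributes to $R_{u,v}$. A denominator $4n-f$ can only come
from one of the $u$ double sums that contribute $C$. It occurs there at most
once, and only if the two exponents add up to at least $f+2$. A denominator
$2n-f$ can only come from one of the at most $\fl{v/2}$ double sums that
contribute $B^2$. It occurs there at most once, and only if the exponents add up
to at least $2f+2$. This proves \eqref{eq:den}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MM}]
In Step~2 above, all functions $g,h$ now have the form $|x|^sx^e$. The even ones
thus have exponent congruent to $s$ modulo $2$, and the odd ones have exponent
congruent to $s+1$. So each single sum is a rational multiple of $Y$.

If $\beta$ is even, only single sums occur. If $\beta$ is odd, each product
consists of $\fl{r/2}$ double sums and $\delta$ single sums. For even $k$, the
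double sums are multiples of $B^2$ by Lemma~\ref{lem:3}(1). For odd $k$, they are
given by \eqref{eq:typeA} and Lemma~\ref{lem:3}(2). If $s$ is even, the product
of the two $U$'s cancels and a multiple of $C$ remains. If $s$ is odd, a
combination of $C$ and $XB$ remains.
\end{proof}

\begin{remark}
(1) None of the functions \eqref{eq:basis} can be omitted. Indeed, for
$$
\Omega=\{x_1-x_2,\,x_3-x_4,\dots,x_{2u-1}-x_{2u},\ x_{2u+1},\dots,x_{2u+v}\}
$$
we have $S_\Omega(1;n)=(2nC)^u(nB)^vX^{r-2u-v}$, which also attains the degree
bound. The functions are linearly independent over $\C(n)$, because they are
hypergeometric terms and no quotient of two of them is rational.

\smallskip
(2) The proof is an algorithm. For instance, it gives the following evaluation,
which lies outside the ten families of \cite{BKW}:
$$
\sum_{i,j,k}|ijk(i-j)(i-k)(j-k)|\,w_n(i)w_n(j)w_n(k)
=\frac{6n^4(n-1)(3n-2)}{(4n-1)(4n-3)}\binom{2n}n\binom{4n}{2n}.
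$$

\smallskip
(3) Let $k\ge2$ be even, and allow a separate exponent $\beta_{ab}$ for each pair
in \eqref{eq:rfold}. \emph{The sums have closed forms for all $s_1,\dots,s_r$ if
and only if the pairs with odd $\beta_{ab}$ form a disjoint union of complete
graphs.} This follows from Theorems~\ref{thm:A} and \ref{thm:B}. The summand is
even in each variable, so the monomial $Q$ in Theorem~\ref{thm:B} must have even
exponents.

\smallskip
(4) Suppose that each $w_n(i_a)$ in \eqref{eq:S} is replaced by $w_{n_a}(i_a)$,
with independent and sufficiently large $n_1,\dots,n_r$. Steps~1 and 2 are
unaffected. The derivation of \eqref{eq:key} concerns only the inner sum, and
\eqref{eq:mn} already has two parameters. Only the relation $D[1,1]=0$ is lost.
Hence, for transitive $\Omega$, the sum is a polynomial over
$\Q(n_1,\dots,n_r)$ in
$$
4^{n_a},\quad\binom{2n_a}{n_a},\quad\binom{2n_a+2n_b}{n_a+n_b},\quad
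\sum_{i,j}\sgn(|j|-|i|)\,w_{n_a}(i)w_{n_b}(j).
$$
For $r=2$ this includes the parities omitted from the two-parameter theorems of
\cite{KS}.
\end{remark}

\section{Auxiliary results on powers of binomial coefficients}\label{sec:aux}

In this section and the next, we identify sequences that agree for large $n$.
They then form a vector space over $K=\C(n)$. Let $\cO\subset K$ be the ring of
rational functions all of whose poles are rational numbers. It is a principal
ideal domain. Its units are the non-zero constants times quotients of products of
factors $n+\alpha$ with $\alpha\in\Q$.

For $\la\ge1$ we define two $\cO$-modules of sequences by listing their
generators, and we single out one generator in each:
\begin{align*}
\cM^+_\la&:\quad\sum_xx^jw_n(x)^\la\quad(j\ge0),&\Lambda^+_\la&=U_0^{(\la)},\\
\cM^-_\la&:\quad B^\la\quad\text{and}\quad\sum_x\sgn(x)x^jw_n(x)^\la\quad(j\ge0),
&\Lambda^-_\la&=B^\la.
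\end{align*}
Fix $\la_1,\dots,\la_l\ge1$ and signs $\ep_1,\dots,\ep_l$. We call a product
$g_1\cdots g_l$ \emph{basic} if each $g_\nu$ is one of the listed generators of
$\cM^{\ep_\nu}_{\la_\nu}$. Let $\cM$ be the $\cO$-module generated by the basic
sequences, and put $\Lambda=\prod_\nu\Lambda^{\ep_\nu}_{\la_\nu}$. Note that
$\Lambda(n)$ is a positive integer for every $n\ge0$.

\begin{lemma}\label{lem:fg}
The module $\cM$ is finitely generated, and the shift $\tau:g(n)\mapsto g(n-1)$
maps $\cM$ onto itself.
\end{lemma}

\begin{proof}
It suffices to treat $\cM=\cM_\la^\pm$. For $q\in\cO[x]$, let $[q]$ denote
$\sum_xq(x)w_n(x)^\la$ in the case $+$, and $\sum_x\sgn(x)q(x)w_n(x)^\la$ in the
case $-$. By \eqref{eq:tele}, $[L_\la G]$ is zero in the first case and lies in
$\cO B^\la$ in the second.

The leading term of $L_\la x^j$ is $2x^{j+\la}$ for odd $\la$, and
$(2\la n-j)x^{j+\la-1}$ for even $\la$. These coefficients are units of $\cO$.
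Hence $\cM$ is generated by the $[x^j]$ with $j<\la$, together with $B^\la$ in
the case $-$.

Since $2n(2n-1)w_{n-1}(x)=(n^2-x^2)w_n(x)$, the module $\tau\cM$ is generated by
the sequences $[(n^2-x^2)^\la q]$, again together with $B^\la$ in the case $-$.
So $\tau\cM\subseteq\cM$. For equality it suffices to find, for each
$q\in\cO[x]$, some $G\in\cO[x]$ with $L_\la G\equiv q$ modulo $(n^2-x^2)^\la$. As
$2n$ is a unit, $n-x$ and $n+x$ are comaximal in $\cO[x]$. The congruence
therefore amounts to prescribing $G(y)$ modulo $(y-n+\frac12)^\la$ and modulo
$(y+n-\frac12)^\la$. These two moduli are comaximal because $2n-1$ is a unit. The
Chinese remainder theorem supplies $G$.
\end{proof}

\begin{lemma}\label{lem:Lucas}
Let $a,b\ge0$ be integers and let $p>2b$ be an odd prime. Every basic sequence
$g$ satisfies
\begin{equation}\label{eq:Lucas}
g(ap+b)\equiv\Lambda(a)\,g(b)\pmod p.
\end{equation}
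\end{lemma}

\begin{proof}
Again we may assume $l=1$. Write $x=cp+e$ with $|e|<p/2$. Lucas' theorem gives
\begin{equation}\label{eq:w}
w_{ap+b}(cp+e)\equiv w_a(c)\,w_b(e)\pmod p.
\end{equation}
(If $|e|>b$, then the residue of $b+e$ modulo $p$ exceeds $2b$, and both sides
are $0$ modulo $p$.) This settles the generators of $\cM^+_\la$, and also
$B^\la$. For the remaining generators, note that $\sgn x=\sgn c$ if $c\ne0$, and
$\sgn x=\sgn e$ if $c=0$. The terms with $c\ne0$ cancel modulo $p$, because
$\sum_c\sgn(c)w_a(c)^\la=0$. The terms with $c=0$ give $w_a(0)^\la g(b)$.
\end{proof}

The next proposition is the heart of the proof of Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:one}
If $g\in\cM$ has a closed form, then $g\in K\Lambda$.
\end{proposition}

\begin{proof}
\textsc{Step 1.} Write $g=h_1+\dots+h_m$ with hypergeometric terms $h_i$, no two
of which have a rational quotient. Then the rational functions
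$R_i=h_i(n+1)/h_i(n)$ are distinct. The operator
$g(n)\mapsto g(n+1)-R_i(n)g(n)$ kills $h_i$ and multiplies each other $h_j$ by
$R_j-R_i\ne0$. By Lemma~\ref{lem:fg} it preserves $K\cM$. Repeating this, we see
that every $h_j$ lies in $K\cM$. So it suffices to show that $h\in K\Lambda$ for
each hypergeometric term $h\in K\cM$.

By Lemma~\ref{lem:fg}, $\cM\cap Kh$ is a non-zero, finitely generated
$\cO$-submodule of $Kh$. It therefore equals $\cO h_0$ for some $h_0$. It is
stable under $\tau$ and $\tau^{-1}$, so $h_0(n+1)/h_0(n)$ is a unit of $\cO$.
After multiplying $h_0$ by a unit, we may assume that
$$
h_0(n)=\rho^n\eta(n),\qquad
\eta(n)=\frac{(\alpha_1)_n\cdots(\alpha_\mu)_n}{(\beta_1)_n\cdots(\beta_\nu)_n},
$$
with $\rho\in\C\setminus\{0\}$ and all $\alpha_i,\beta_j\in\Q\cap(0,1]$.

\smallskip
\textsc{Step 2.} Since $h_0\in\cM$, there is a non-zero $E\in\Z[n]$ such that,
for large $n$,
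\begin{equation}\label{eq:h0}
E(n)\rho^n\eta(n)=\sum_i\gamma_i\,n^{j_i}g_i(n),
\end{equation}
with finitely many $\gamma_i\in\C$, integers $j_i\ge0$ and basic sequences $g_i$.
All large powers of $\rho$ thus lie in the $\Q$-span of the $\gamma_i$, so $\rho$
is algebraic. Applying a $\Q(\rho)$-linear projection $\C\to\Q(\rho)$ to
\eqref{eq:h0}, we may assume that all $\gamma_i\in\Q(\rho)$.

Fix $a\ge1$, and fix $b$ so large that \eqref{eq:h0} holds for $n\ge b$ and
$E(b)\ne0$. Let $p$ be a large prime that is congruent to $1$ modulo the
denominators of all $\alpha_i$ and $\beta_j$. There are infinitely many such
primes. Let $\mathfrak p$ be a prime ideal of $\Q(\rho)$ above $p$. From
\eqref{eq:h0} and \eqref{eq:Lucas} we obtain
\begin{equation}\label{eq:h1}
h_0(ap+b)/h_0(b)\equiv\Lambda(a)\pmod{\mathfrak p}.
\end{equation}

\smallskip
\textsc{Step 3.} We compute the left-hand side of \eqref{eq:h1} directly, by an
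argument familiar from Dwork's work \cite{Dw}. Let $\alpha$ be one of the
parameters, and let $t\ge0$ be an integer. Among the numbers $\alpha+tp+j$ with
$0\le j<p$, exactly one is divisible by $p$. It has $j=(p-1)\alpha$ and equals
$p(\alpha+t)$. The product of the others is $-1$ modulo $p$, by Wilson's theorem.
Hence
$$
(-p)^{-a}(\alpha)_{ap+b}\equiv(\alpha)_a(\alpha)_b\pmod p.
$$
It follows that $h_0(ap+b)/h_0(b)$ is $(-p)^{a(\mu-\nu)}\rho^{ap}\eta(a)$ times a
rational number congruent to $1$ modulo $p$.

For large $p$, the numbers $\rho$, $\eta(a)$ and $\Lambda(a)$ are
$\mathfrak p$-adic units. So \eqref{eq:h1} forces $\mu=\nu$ and
$$
\rho^{ap}\equiv\Lambda(a)/\eta(a)\equiv\big(\Lambda(a)/\eta(a)\big)^p
\pmod{\mathfrak p}.
$$
The Frobenius map of the residue field is injective, so
$\rho^a\eta(a)\equiv\Lambda(a)$ modulo $\mathfrak p$. This holds for infinitely
many $\mathfrak p$, and is therefore an equality. As $a\ge1$ was arbitrary,
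$h_0=\Lambda$.
\end{proof}

We shall need one estimate. For fixed $j\ge0$ and $\la\ge1$,
\begin{equation}\label{eq:conc}
U^{(\la)}_{2j+2}=O\big(n^{4/3}\,U^{(\la)}_{2j}\big)\qquad(n\to\infty).
\end{equation}
Indeed, the terms with $|x|\le n^{2/3}$ contribute at most
$n^{4/3}U_{2j}^{(\la)}$. The others contribute $o(B^\la)$ by \eqref{eq:gauss},
while $U^{(\la)}_{2j}\ge w_n(1)^\la\ge(B/2)^\la$.

\begin{lemma}\label{lem:irr}
For $\la\ge3$, we have $U_2^{(\la)}\notin K\Lambda^+_\la$ and
$U_1^{(\la)}\notin K\Lambda_\la^-$.
\end{lemma}

\begin{proof}
Let $(e,\Lambda)$ be $(2,\Lambda_\la^+)$ or $(1,\Lambda_\la^-)$, and write
$g=U_e^{(\la)}$. Suppose that $g=R\Lambda$ with $R\in K$. Then $R$ takes rational
values at large integers, so $R\in\Q(n)$. Write $R(n)=n^vR_0(n)$, where
$\gamma=R_0(0)$ is finite and non-zero.

Fix $a\ge1$ and let $p$ be a large prime. By \eqref{eq:w} with $b=0$, the terms
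of $g(ap)$ with $p\nmid x$ are divisible by $p^\la$, and $\la\ge e+1$. The terms
with $x=cp$ then give
$$
g(ap)\equiv p^eg(a)\pmod{p^{e+1}}.
$$
Also $\Lambda(ap)\equiv\Lambda(a)\pmod p$. Hence
$p^{-e}R(ap)\equiv g(a)/\Lambda(a)\not\equiv0\pmod p$. This forces $v=e$ and
$\gamma a^e\equiv g(a)/\Lambda(a)$ modulo all large primes. Thus
$$
g(a)/\Lambda(a)=\gamma a^e\qquad\text{for all }a\ge1.
$$
For $e=2$ this contradicts \eqref{eq:conc}. For $e=1$, the cases $a=1$ and $a=2$
read $2/2^\la=\gamma$ and $2(4^\la+2)/6^\la=2\gamma$. They imply
$4^\la+2=2\cdot3^\la$, which is false because $(4/3)^\la>2$.
\end{proof}

\section{Sums without a closed form}\label{sec:conv}

Let $\boldsymbol\la=(\la_1,\dots,\la_l)$ be a vector of positive integers. We
call a function $F:\Z^l\to\Q$ \emph{$\boldsymbol\la$-tame} if
$$
\sum_{i\in\Z^l}P(i)F(i)\prod_{a=1}^lw_n(i_a)^{\la_a}
$$
has a closed form for every polynomial $P$ over $\Q$. Tameness is preserved by
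linear combinations and by multiplication by polynomials. It is also preserved by
integer translations of the argument. To see this, shift the summation index and
use
\begin{align*}
(2n+1)(2n+2)\,w_n(x)&=(n+1+x)(n+1-x)\,w_{n+1}(x),\\
(2n+1)(2n+2)\,w_n(x\pm1)&=(n+1\mp x)(n\mp x)\,w_{n+1}(x).
\end{align*}
In particular, tameness is preserved by the difference operators
$\Delta_aF(x)=F(x+\mathbf e_a)-F(x)$, where $\mathbf e_a$ is the $a$-th unit
vector.

For $\Omega\subseteq\cB_l$, put $\sigma_\Omega=\prod_{\ell\in\Omega}\sgn\ell$.
This function is defined up to a constant sign. We say that the pair
$(\boldsymbol\la,\Omega)$ is \emph{tame} if $H\sigma_\Omega$ is
$\boldsymbol\la$-tame for some non-zero polynomial $H$.

\begin{lemma}\label{lem:wall}
Let $(\boldsymbol\la,\Omega)$ be tame, and let $\ell_0=x_1-\ep x_2\in\Omega$. Let
$\Omega'$ be the set of those forms of $\cB_{l-1}$, in the variables
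$x_2,\dots,x_l$, that are proportional to the restriction to $\ell_0=0$ of an odd
number of elements of $\Omega\setminus\{\ell_0\}$. Then
$\big((\la_1+\la_2,\la_3,\dots,\la_l),\Omega'\big)$ is tame.
\end{lemma}

\begin{proof}
Let $H\sigma_\Omega$ be tame with $H\ne0$. Put $N=\deg H+1$,
$\sigma'=\sigma_{\Omega\setminus\{\ell_0\}}$ and $g=\Delta_1^N(H\sgn\ell_0)$. The
function $g$ vanishes outside the hyperplanes $\ell_0=c$ with $-N\le c\le0$, and
it is given by a polynomial on each of them. It is not identically zero.
Otherwise $H\sgn\ell_0$ would be a polynomial in $x_1$ for all fixed
$x_2,\dots,x_l$, which forces $H=0$. Choose $c$ such that $g$ does not vanish
identically on $\ell_0=c$, and put
$$
Z=\prod_{\substack{-N\le t\le0\\t\ne c}}(\ell_0-t)
\prod_{\ell\in\Omega\setminus\{\ell_0\}}\ \prod_{t=-N}^N(\ell-t).
$$
At an integer point $x$ with $Z(x)\ne0$ we have
$\sigma'(x+j\mathbf e_1)=\sigma'(x)\ne0$ for $|j|\le N$. Hence the tame function
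$Z\Delta_1^N(H\sigma_\Omega)$ equals $Zg\sigma'$, and it is supported on
$\ell_0=c$.

Its translate by $c\,\mathbf e_1$ is tame and supported on $\ell_0=0$. There it
equals $H'\sigma'$, where $H'(x_2,\dots,x_l)$ is the polynomial that gives
$(Zg)(x+c\,\mathbf e_1)$. We have $H'\ne0$, because no form of $\cB_l$ other than
$\ell_0$ is constant on the hyperplane. Wherever $H'$ does not vanish, we have
$\sigma'=\pm\sigma_{\Omega'}$ with a fixed sign. Finally, on $\ell_0=0$ we have
$w_n(x_1)^{\la_1}w_n(x_2)^{\la_2}=w_n(x_2)^{\la_1+\la_2}$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $(\boldsymbol\la,\Omega)$ be tame, and suppose that $\Omega$ contains no long
form. Then $\la_a\le2$ for all $a$.
\end{lemma}

\begin{proof}
Write $\Omega=\{x_a:a\in J\}$, and let $H\sigma_\Omega$ be tame with $H\ne0$. Put
$N=\deg H$ and $z(x)=\prod_{t=-N}^N(x-t)$. Let $x_1^{m_1}\cdots x_l^{m_l}$ be a
monomial of degree $N$ that occurs in $H$. Then
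$\Delta=\Delta_1^{m_1}\cdots\Delta_l^{m_l}$ maps $H$ to a non-zero constant. So
the tame function $\prod_{a\in J}z(x_a)\cdot\Delta(H\sigma_\Omega)$ is a non-zero
multiple of $\prod_{a\in J}z(x_a)\sgn(x_a)$.

Now consider one variable. The $(2N+2)$-nd difference of $z\sgn$ is non-zero and
has finite support. Multiplying by polynomials, translating and adding, we obtain
from it every finitely supported function. In particular, we obtain the indicator
function $\delta_0$ of $\{0\}$. The $(2N+1)$-st difference of $z\sgn$ differs from
$(2N+1)!\sgn$ by a finitely supported function, so we obtain $\sgn$ as well.
These operations can be performed in each variable separately. Hence
$\prod_{a\in J}\chi_a(x_a)$ is tame for any choice of
$\chi_a\in\{\delta_0,\sgn\}$.

Suppose, say, that $\la_1\ge3$. Choose $\chi_a=\delta_0$ for $a\ne1$, and
$\chi_1=\sgn$ if $1\in J$. Let $\ep_a$ be $-$ for $a\in J$ and $+$ otherwise, and
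put $V=\prod_{a\ge2}\Lambda^{\ep_a}_{\la_a}$. If $1\notin J$, the multiplier
$P=x_1^2$ shows that $U_2^{(\la_1)}V$ has a closed form. If $1\in J$, the
multiplier $P=x_1$ shows that $U_1^{(\la_1)}V$ has a closed form. In both cases
the sequence is basic, so it lies in $K\Lambda^{\ep_1}_{\la_1}V$ by
Proposition~\ref{prop:one}. Dividing by the positive sequence $V$, we contradict
Lemma~\ref{lem:irr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $S_\Omega(HQ;n)$ has a closed form for every monomial $Q$. Since
$H\prod_\ell|\ell|=(H\prod_\ell\ell)\,\sigma_\Omega$, the pair
$((1,\dots,1),\Omega)$ is tame.

After renumbering, $\Omega$ contains $x_1-\ep x_2$ and $x_2-\ep'x_3$, but not
$x_1-\ep\ep'x_3$. We apply Lemma~\ref{lem:wall} with $\ell_0=x_1-\ep x_2$. The
only forms that restrict to a multiple of $x_2-\ep'x_3$ are $x_2-\ep'x_3$ and
$x_1-\ep\ep'x_3$. Exactly one of them lies in $\Omega$, so
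$x_2-\ep'x_3\in\Omega'$. A second application of the lemma, with this form, gives
a tame pair in which one entry of $\boldsymbol\la$ equals $3$.

We continue to apply Lemma~\ref{lem:wall} as long as a long form is present. Each
step removes a variable, and the largest entry of $\boldsymbol\la$ never
decreases. We end with a tame pair that has no long form and has some
$\la_a\ge3$. This contradicts Lemma~\ref{lem:short}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:B} does not assert that \emph{every} multiplier leads to a sum
without a closed form. In the smallest non-transitive case, however, no
multiplier is needed. For $n\ge1$ we have
\begin{equation}\label{eq:path}
\sum_{i,j,k}|(i-j)(j-k)|\,w_n(i)w_n(j)w_n(k)
=\frac n6\,64^n+\frac{n(18n-1)}6\,U_0^{(3)}+\frac{2n-1}{2n}\,U_2^{(3)},
\end{equation}
and this has no closed form by Proposition~\ref{prop:one} and
Lemma~\ref{lem:irr}.

To verify \eqref{eq:path}, write $w=w_n(j)$ and $g=\sum_i\sgn(j-i)w_n(i)$. By
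\eqref{eq:tele}, the left-hand side is $\sum_j(jg+nw)^2w$. Telescoping
$(g+w)^3$, $(n-j)^2w^2(g+w)$ and $(n-j)(j+\frac12)w(g+w)^2$ gives, respectively,
$$
3\sum_jwg^2=X^3-U_0^{(3)},\qquad2n\sum_jjw^2g=n^2U_0^{(3)}+U_2^{(3)},
$$
$$
\sum_j(2j^2-n)(g^2+w^2)w=2(2n-1)\sum_jjw^2g.
$$
Substitution yields \eqref{eq:path}.
\end{remark}

\section{A conjecture of Franel}\label{sec:Franel}

The obstruction in Theorem~\ref{thm:B} comes from sums related to
$$
F(N)=\sum_{k=0}^N\binom Nk^\la.
$$
Franel \cite{Fr} conjectured that the minimal order of a linear recurrence with
polynomial coefficients for $F$ is $\fl{(\la+1)/2}$. Stoll \cite{St}, after
earlier work of Cusick \cite{Cu}, proved that a recurrence of at most this order
exists. Yuan, Lu and Schmidt \cite{YLS} used congruences to exclude order $1$ for
$\la\ge3$. Straub and Zudilin \cite{SZ} proved the lower bound for telescoping
recurrences, by showing that these are also satisfied by the sequences $F_j$
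defined below. We borrow those sequences from them. The new point is that the
method of Lemma~\ref{lem:irr} forces \emph{every} recurrence for $F$ to hold for
the $F_j$.

\begin{theorem}\label{thm:Franel}
Let $\la\ge1$, and let $c_0,\dots,c_m\in\C[N]$ be polynomials, not all zero, such
that
\begin{equation}\label{eq:rec}
\sum_{i=0}^mc_i(N)F(N+i)=0
\end{equation}
for all large $N$. Then $m\ge\fl{(\la+1)/2}$. Consequently, Franel's conjecture
on the minimal order is true.
\end{theorem}

\begin{proof}
Applying a suitable $\Q$-linear map $\C\to\Q$ to the coefficients and clearing
denominators, we may assume that $c_i\in\Z[N]$. For $b\ge0$, put
$$
\Theta_b(y,z)=\sum_{j=0}^b
\left(\frac{(y+z+1)_b}{(y+1)_j\,(z+1)_{b-j}}\right)^{\la},\qquad
\Theta_b(y,-y)=\sum_{j\ge0}F_j(b)\,y^{2j}.
$$
The rational function $\Theta_b$ is symmetric in $y$ and $z$. Its Taylor
coefficients at the origin are $p$-integral for all primes $p>b$.

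Let $p>b$ be a prime and $M\ge1$. By Lucas' theorem, $p$ divides
$\binom{Mp+b}{cp+j}$ if $b<j<p$. For $0\le j\le b$ and $0\le c\le M$ we have
$$
\binom{Mp+b}{cp+j}=\binom{Mp}{cp}\frac{(Mp+1)_b}{(cp+1)_j\,((M-c)p+1)_{b-j}}.
$$
Therefore
\begin{equation}\label{eq:super}
F(Mp+b)\equiv\sum_{c=0}^M\binom{Mp}{cp}^\la\Theta_b\big(cp,(M-c)p\big)
\pmod{p^\la}.
\end{equation}

Now fix $b\ge0$, and put $\Xi(y,z)=\sum_{i=0}^mc_i(y+z+b)\,\Theta_{b+i}(y,z)$. We
claim that the Taylor series of $\Xi$ has no term of total degree less than
$\la$. Suppose instead that its lowest non-zero homogeneous part $\Xi_e$ has
degree $e<\la$. Take $N=Mp+b$ in \eqref{eq:rec}, with $M$ fixed and $p$ large.
Insert \eqref{eq:super}, divide by $p^e$, and use
$\binom{Mp}{cp}\equiv\binom Mc\pmod p$. This gives
$$
\sum_{c=0}^M\binom Mc^\la\Xi_e(c,M-c)\equiv0\pmod p.
$$
The left-hand side does not depend on $p$, so it is zero.

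Since $\Xi_e$ is symmetric and homogeneous, we have
$\Xi_e(n+x,n-x)=\sum_j\gamma_jn^{e-2j}x^{2j}$ with constants $\gamma_j$ that are
not all zero. With $M=2n$ we obtain
$$
\sum_j\gamma_j\,n^{-2j}\,U_{2j}^{(\la)}=0\qquad\text{for all }n\ge1.
$$
By \eqref{eq:conc}, the term with the smallest $j$ such that $\gamma_j\ne0$
dominates the others as $n\to\infty$. This contradiction proves the claim.

Setting $z=-y$, we conclude that $\sum_ic_i(b)F_j(b+i)=0$ for all $b\ge0$ and all
$j$ with $2j<\la$. Thus \eqref{eq:rec} is satisfied by $\fl{(\la+1)/2}$ sequences
$F_j$.

It remains to see that these are linearly independent over $\Q$, even when
finitely many terms are ignored. Let $p$ be a prime. In the sum that defines
$\Theta_p(py,-py)$, the terms with $0<j<p$ are $\binom pj^\la$ times power series
with $p$-integral coefficients. The other two terms are
$\prod_{t=1}^p(1\pm py/t)^{-\la}$. Hence, coefficientwise,
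$$
\Theta_p(py,-py)\equiv(1+y)^{-\la}+(1-y)^{-\la}\pmod p.
$$
That is, $p^{2j}F_j(p)\equiv2\binom{\la+2j-1}{2j}\pmod p$. So $F_j(p)$ has
$p$-adic valuation exactly $-2j$ for all large $p$, and the independence follows.

For large $N$, a solution of \eqref{eq:rec} is determined by $m$ consecutive
values. Hence there are at most $m$ independent solutions, and
$m\ge\fl{(\la+1)/2}$.
\end{proof}

\end{document}
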